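\documentclass[11pt]{article}
\usepackage[square,authoryear]{natbib}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\D}{{\cal H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bf}{B_{\rm final}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Nonholonomic Engel structures via Lie brackets:\\
the canonical coframe without the method of equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it nonholonomic Engel structure} is a Riemannian 4-manifold together with a
constraint distribution of growth $(2,3,4)$. Ehlers, Koiller, Montgomery and Rios
attached to it a canonical $\Z_2\times\Z_2$-structure and found its structure
equations, by three rounds of Cartan's reduction procedure. We give a direct proof of
their theorem. Read in the dual frame, the structure equations {\it define} that frame:
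one column locates the first vector, and two other columns are formulas for the third
and the fourth. The relation among the invariants is a single Jacobi identity. The
construction adapts the bracket frame of subriemannian Engel geometry, with an
orthogonal projection inserted. We also show that the symmetry algebras of maximal
dimension are the four-dimensional Lie algebras with two generators.
\end{abstract}

\tableofcontents

\bigskip

{\small
\begin{quotation}
``Si le syst\`eme d\'eriv\'e n'est pas identiquement nul, le probl\`eme de la
repr\'esentation g\'eom\'etrique du syst\`eme mat\'eriel devient plus compliqu\'e''
(\cite{Cartan}, \S 11).
\end{quotation}
}

\section{Introduction and outline}

The search for the local invariants of a nonholonomic system began with \cite{Cartan},
who restricted himself to constraints that fill the tangent space after one
bracket\footnote{\cite{KRP} give a modern account and set up the problem for general
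distributions. For three-manifolds, see \cite{Ehlers} and \cite{BBRR}.}. The first case
beyond this restriction is Engel's. It was settled by \cite{EKMR}, hereafter EKMR, in
the structure theorem of their Section 2.4, which is the theorem we reprove\footnote{The
second part of EKMR, on Hamiltonization, is an independent study and is not discussed
here.}. Everything below is smooth, and no orientability is assumed.

\subsection{Moving frames on an Engel manifold}

Let $Q$ be a 4-manifold with a Riemannian metric $\langle\,,\,\rangle$. A rank two
distribution $\D\subset TQ$ is {\it Engel} if $\D^1=\D+[\D,\D]$ has rank three and
$\D^1+[\D,\D^1]=TQ$. We write $v^\perp$ for the component of a vector $v$ orthogonal to
$\D$, and $N$ for the line field $\D^1\cap\D^\perp$, so that $\D^1=\D\oplus N$.

\paragraph{Adapted frames.} Call a local frame $(X_1,\dots,X_4)$ {\it adapted} if
\begin{equation}\label{adapted}
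X_1,X_2 \mbox{ is an orthonormal basis of } \D,\qquad
X_3 \mbox{ spans } N,\qquad X_4\notin\D^1 .
\end{equation}
The coframes dual to adapted frames form a bundle $B_0$. This is the initial
$G$-structure of EKMR. Indeed, the frames (\ref{adapted}) are those obtained from an
orthonormal adapted frame by right multiplication with their group
$$
G_0=\left\{\begin{pmatrix} A&0&b\\ 0&a_{33}&a_{34}\\ 0&0&a_{44}\end{pmatrix}:\
A\in O(2),\ b\in\R^2,\ a_{33}a_{44}\neq0\right\}.
$$
An {\it equivalence} between two structures is a diffeomorphism that matches their
bundles $B_0$.

\paragraph{Structure functions.} Let $\eta=(\eta^I)$ be the coframe dual to $(X_I)$.
Since $d\eta^I(X_J,X_K)=-\eta^I[X_J,X_K]$, the same functions appear in the two
expansions
\begin{equation}\label{dual}
d\eta^I=\sum_{J<K}T^I_{JK}\,\eta^J\wedge\eta^K ,\qquad
[X_K,X_J]=\sum_I T^I_{JK}\,X_I\quad (J<K).
\end{equation}

\subsection{Main results}

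\paragraph{The structure theorem.} EKMR showed that $B_0$ reduces canonically to a
$\Z_2\times\Z_2$-structure $\Bf$, whose sections satisfy
\begin{equation}\label{target}
d\begin{pmatrix}\eta^1\\ \eta^2\\ \eta^3\\ \eta^4\end{pmatrix}
=
\begin{pmatrix}
T^1_{12}&T^1_{13}&T^1_{14}&0&T^1_{24}&T^1_{34}\\[2pt]
T^2_{12}&T^2_{13}&T^2_{14}&0&T^2_{24}&T^2_{34}\\[2pt]
1&T^3_{13}&T^3_{14}&0&T^3_{24}&T^3_{34}\\[2pt]
0&0&T^2_{12}+T^3_{13}&1&T^4_{24}&T^4_{34}
\end{pmatrix}
\begin{pmatrix}
\eta^1\wedge\eta^2\\ \eta^1\wedge\eta^3\\ \eta^1\wedge\eta^4\\
\eta^2\wedge\eta^3\\ \eta^2\wedge\eta^4\\ \eta^3\wedge\eta^4
\end{pmatrix}.
\end{equation}
The full statement is Theorem \ref{main}. Their proof descends through a chain of
groups $G_0\supset G_1\supset G_2\supset G_{\rm final}$. Each step requires a
pseudoconnection, an absorption of torsion, and a calculation of the group action on
the torsion that remains. Section \ref{proof} dispenses with all three steps. It takes
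the kernel of one linear form on a plane, forms two Lie brackets, and applies the
Jacobi identity once. No result from the literature is used in it.

\paragraph{Two consequences.} Section \ref{consequences} is not needed for the theorem.
There we check directly that $\Bf$ carries the same information as the unit speed
nonholonomic geodesics (Corollary \ref{geodesics}). We then determine the
four-dimensional symmetry algebras (Corollary \ref{symmetries}), a problem posed by
EKMR.

\paragraph{Where the ideas come from.} The closest earlier construction is the well
known frame of a {\it subriemannian} Engel structure, as presented by \cite{BM},
Section 2. It starts from the characteristic line field (see \cite{KMS}), takes two
brackets, and obtains relations from the Jacobi identity. We follow the same plan. That
frame does not prove the present theorem, because it ignores the metric outside $\D$
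and is in general not adapted (see section \ref{penny}). The remedy is to project the
first bracket to $N$ before taking the second. The role of $N$ was pointed out by
\cite{KRP}, and normalizing a complement of $\D$ by means of brackets goes back to
\cite{Cartan}, \S 9. EKMR themselves observe, once their theorem is proved, that $X_1$
spans the characteristic line field, and they write $X_3$ and $X_4$ as brackets, without
the projection. What is added here is that this description, with the projection,
is equivalent to the normalizations in (\ref{target}), and so can replace the
reductions altogether.

\section{Nonholonomic Engel geometry: the canonical frame}\label{proof}

\paragraph{Reading the columns.} Seven entries of the matrix in (\ref{target}) are
constants. They lie in the second, first and fourth columns. By (\ref{adapted}) and
(\ref{dual}), an adapted frame has these seven entries if and only if, respectively,
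\begin{equation}\label{frame}
[X_3,X_1]\in\D^1,\qquad X_3=[X_2,X_1]^\perp,\qquad X_4=[X_3,X_2].
\end{equation}

\paragraph{Solving for the frame.} For sections $U,V$ of $\D^1$ put
$$\lambda(U,V)=[U,V]\bmod \D^1 .$$
By the Leibniz rule, $\lambda$ is a skew tensor on $\D^1$ with values in the line
bundle $TQ/\D^1$. It vanishes on $\D\times\D$ by the definition of $\D^1$. The Engel
condition therefore says that, for every nonzero $n\in N$, the linear form
$\lambda(n,\cdot)$ is nonzero on the plane $\D$. Its kernel is a smooth line field
$L\subset\D$, and the first condition in (\ref{frame}) reads $X_1\in L$.

So we must take for $X_1$ a local unit section of $L$, and for $X_2$ a unit section of
$\D$ orthogonal to it. The other two conditions in (\ref{frame}) then {\it define}
$X_3$ and $X_4$. Every such choice gives an adapted frame: $X_3$ spans $N$ because
$[X_2,X_1]$ lies in $\D^1$ and not in $\D$, and $X_4\notin\D^1$ because $X_2\notin L$.

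The only freedom lies in the signs of $X_1$ and $X_2$. These are locally constant, so
they pass through the brackets. Near each point there are thus exactly four adapted
solutions of (\ref{frame}), which we call the {\it canonical frames}:
\begin{equation}\label{signs}
(\epsilon_1\epsilon_2X_1,\ \epsilon_2X_2,\ \epsilon_1X_3,\ \epsilon_1\epsilon_2X_4),
\qquad \epsilon_1,\epsilon_2=\pm1 .
\end{equation}

\paragraph{The remaining entry.} Since $X_4=[X_3,X_2]$, the Jacobi identity gives
$$[X_4,X_1]=\big[X_3,[X_2,X_1]\big]+\big[[X_3,X_1],X_2\big].$$
Both terms on the right are brackets of sections of $\D^1$, so modulo $\D^1$ they are
values of $\lambda$. We have $\lambda(X_2,X_1)=\lambda(X_3,X_1)=0$ and
$\lambda(X_3,X_2)\equiv X_4$. Hence only the $X_2$-component of $[X_2,X_1]$ and the
$X_3$-component of $[X_3,X_1]$ contribute, and
$$T^4_{14}=T^2_{12}+T^3_{13}.$$
The coframes dual to the canonical frames therefore satisfy all of (\ref{target}).

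\paragraph{The bundle.} Let $\Bf\subset B_0$ consist of the values of these coframes.
By (\ref{signs}), $\pi:\Bf\rightarrow Q$ is a principal $\Z_2\times\Z_2$-bundle. Its
tautological one-form, $\Omega_b=b\circ\pi_*$, equals $\pi^*\eta$ on the sheet given by
a local section $\eta$. So $\Omega$ is a coframing and satisfies (\ref{target}) as
well. An equivalence preserves adapted frames and their structure functions, hence
preserves $\Bf$. Conversely, $\Bf$ determines $B_0$, which is its $G_0$-orbit. This
completes the proof of the following result.

\begin{theorem}[EKMR]\label{main}
For every nonholonomic Engel structure $(Q,\langle\,,\,\rangle,\D)$, the bundle $B_0$
has a reduction $\Bf$ to the group
$$\{{\rm diag}(\epsilon_1\epsilon_2,\epsilon_2,\epsilon_1,\epsilon_1\epsilon_2):\
\epsilon_1,\epsilon_2=\pm1\}\cong\Z_2\times\Z_2$$
whose tautological one-form $\Omega$ is a coframing of $\Bf$ satisfying the structure
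equations {\rm (\ref{target})}, with $\Omega$ in place of $\eta$. The local sections of
$\Bf$ are exactly the sections of $B_0$ that satisfy {\rm (\ref{target})}. The
reduction is canonical: a diffeomorphism is an equivalence of two structures if and
only if it matches their bundles $\Bf$.
\end{theorem}

The description of the sections shows that $\Bf$ is the same bundle that EKMR obtain,
with the same invariants $T^I_{JK}$.

\section{Geodesics and symmetries}\label{consequences}

\subsection{Straightest paths in the canonical frame}

Let $\nabla$ be the Levi-Civita connection. A curve $c$ tangent to $\D$ is a {\it
nonholonomic geodesic} if $\nabla_{\dot c}\dot c$ is orthogonal to $\D$. Take a
canonical frame and put $\omega(v)=\langle\nabla_vX_1,X_2\rangle$. The component of
$[X_2,X_1]=\nabla_{X_2}X_1-\nabla_{X_1}X_2$ along $\D$ is
$\omega(X_1)X_1+\omega(X_2)X_2$, so $\omega(X_i)=T^i_{12}$ for $i=1,2$. If $\dot c$ is
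a unit vector of $\D$ at angle $\psi$ from $X_1$, the component of
$\nabla_{\dot c}\dot c$ along $\D$ is
$(\dot\psi+\omega(\dot c))(-\sin\psi\,X_1+\cos\psi\,X_2)$. The unit speed geodesics are
thus the solutions of
\begin{equation}\label{ode}
\dot c=\cos\psi\,X_1+\sin\psi\,X_2,\qquad
\dot\psi=-T^1_{12}\cos\psi-T^2_{12}\sin\psi .
\end{equation}

\begin{corollary}\label{geodesics}
A diffeomorphism matches the unit speed nonholonomic geodesics of two Engel structures
if and only if it matches their bundles $\Bf$.
\end{corollary}

\noindent{\bf Proof.} By (\ref{ode}), the canonical frames determine the geodesics.
Conversely, the velocities of the unit speed geodesics fill the unit circles of $\D$,
so they determine $\D$ and its metric. The line field
$L=\{v\in\D:\lambda(\cdot,v)=0\}$ depends only on $\D$, so $\pm X_1$ and $\pm X_2$ are
determined. Equation (\ref{ode}) at $\psi=0$ and $\psi=\pi/2$ then gives $T^1_{12}$ and
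$T^2_{12}$. These give $X_3=[X_2,X_1]-T^1_{12}X_1-T^2_{12}X_2$, and finally
$X_4=[X_3,X_2]$. \hfill$\Box$

\medskip
In the Engel case this recovers Cartan's reason for choosing the group $G_0$.

\subsection{Example: the rolling penny}\label{penny}

For an upright coin of mass $m$ and radius $a$, take the metric
$m(dx^2+dy^2)+I_\theta\,d\theta^2+I_\phi\,d\phi^2$. Here $(x,y)$ is the contact point,
$\theta$ the heading and $\phi$ the rolling angle. Put
$$u=\cos\theta\,\partial_x+\sin\theta\,\partial_y,\quad
w=-\sin\theta\,\partial_x+\cos\theta\,\partial_y,\quad
\alpha=(ma^2+I_\phi)^{-1/2},\quad \beta=I_\theta^{-1/2}.$$
The distribution $\D$ is spanned by $au+\partial_\phi$ and $\partial_\theta$. The
vectorfield $w$ spans $N$ and commutes with $au+\partial_\phi$, so (\ref{frame}) gives
$$X_1=\alpha(au+\partial_\phi),\qquad X_2=\beta\,\partial_\theta,\qquad
X_3=a\alpha\beta\,w,\qquad X_4=a\alpha\beta^2u .$$
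The nonzero brackets are $[X_2,X_1]=X_3$, $[X_3,X_2]=X_4$ and
$[X_4,X_2]=-X_3/I_\theta$. Of the four physical constants, only $I_\theta$ survives in
the structure equations\footnote{Multiplying the metric by a constant changes
$I_\theta$ without changing the geodesics. So the words ``unit speed'' cannot be
dropped from Corollary \ref{geodesics}.}.

\paragraph{Why the projection is needed.} Choose any two functions $f_1,f_2$, and
change the metric by declaring $X_1$, $X_2$, $X_3-f_1X_1-f_2X_2$, $X_4$ orthonormal.
The subriemannian structure is unchanged, and so is its bracket frame. The new
nonholonomic structure, however, has $T^i_{12}=f_i$. Unless $f_1=f_2=0$, it is not
equivalent to the penny, and the subriemannian frame is not adapted to it.

\subsection{Structures with maximal symmetry}

Let $Q$ be connected, and let $\mathfrak{s}$ be the Lie algebra of vectorfields whose
local flows are equivalences. A flow cannot change the signs in (\ref{signs}), so these
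are the vectorfields that commute with the canonical frames. The bound in the next
statement is due to EKMR.

\begin{corollary}\label{symmetries}
We have $\dim\mathfrak{s}\leq4$. A four-dimensional real Lie algebra is the symmetry
algebra of a nonholonomic Engel structure if and only if it is generated by two
elements.
\end{corollary}

\noindent{\bf Proof.} The zero set of $V\in\mathfrak{s}$ is closed. It is also open,
being invariant under the local flows of the $X_I$. So $V$ is determined by its value
at one point $q$, and $\dim\mathfrak{s}\leq4$.

If equality holds, choose $V_I\in\mathfrak{s}$ with $V_I(q)=X_I(q)$. Then
$[V_J,V_K]+[X_J,X_K]=[V_J-X_J,V_K-X_K]$ vanishes at $q$, since both arguments of the
last bracket do. Hence $[V_J,V_K]=\sum_IT^I_{JK}(q)V_I$. In particular
$V_3\equiv[V_1,V_2]$ modulo $V_1,V_2$, and $V_4=[V_2,V_3]$. So $V_1,V_2$ generate
$\mathfrak{s}$.

Conversely, let $x,y$ generate a four-dimensional Lie algebra. Neither
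${\rm span}(x,y)$ nor ${\rm span}(x,y,[x,y])$ is a subalgebra, so $x,y$ span a left
invariant Engel distribution on a connected group with this Lie algebra. For any left
invariant metric, $\mathfrak{s}$ contains the right invariant vectorfields, and by the
bound it contains nothing else. \hfill$\Box$

\paragraph{The explicit list.} By \cite{ABDO}, Theorem 1.5, and the Levi decomposition,
every four-dimensional real Lie algebra is of one of the following three
kinds\footnote{No novelty is claimed for the algebra in this paragraph. Generating
subspaces are tabulated by \cite{BR}, and left invariant subriemannian Engel structures
are classified by \cite{BM}.}.
\begin{itemize}
\item $\mathfrak{k}\oplus\R$, with $\mathfrak{k}=\mathfrak{so}(3)$ or
$\mathfrak{sl}(2,\R)$. Take generators $e,f$ of $\mathfrak{k}$. Then $(e,1)$ and
$(f,0)$ generate the sum, because $[\mathfrak{k},\mathfrak{k}]=\mathfrak{k}$.
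\item $\mathfrak{aff}(\R)\oplus\mathfrak{aff}(\R)$ or $\mathfrak{aff}(\mathbb{C})$.
These consist of pairs of elements of $\R\oplus\R j$, with $j^2=1$ or $j^2=-1$, under
the bracket $[(p,r),(p',r')]=(0,pr'-p'r)$. They are generated by $(1,0)$ and $(j,1)$.
\item $\R t\ltimes\mathfrak{n}$, where $\mathfrak{n}$ is $\R^3$ or the Heisenberg
algebra and $t$ acts by a derivation $D$. A generating plane has a basis $t+n$, $v$
with $n,v\in\mathfrak{n}$. Modulo $[\mathfrak{n},\mathfrak{n}]$, such a pair generates
the span of $t+n,v,Dv,D^2v$. Moreover, a subalgebra of $\mathfrak{n}$ that maps onto
$\mathfrak{n}/[\mathfrak{n},\mathfrak{n}]$ is all of $\mathfrak{n}$.
\end{itemize}
Therefore {\it every four-dimensional real Lie algebra occurs as a symmetry algebra,
except those of the third kind for which $D$ has no cyclic vector on
$\mathfrak{n}/[\mathfrak{n},\mathfrak{n}]$}.

\section{Related developments and final comments}

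The subriemannian frame of \cite{BM} is, up to order and signs, the case
$T^1_{12}=T^2_{12}=0$ of ours. In that case they carry the Jacobi identities further,
and express all structure functions through six of them and their derivatives. A
different subriemannian normalization, attached to a canonical connection, is computed
by \cite{Grong}. For Cartan's equivalence problem in the setting of Chaplygin systems,
see \cite{EK}.

The argument of section \ref{proof} is short because an Engel plane contains a
preferred line, which removes the rotations of $\D$ at the outset. For contact and
2-3-5 distributions the brackets alone single out no such line, and a further
normalization is required.

\end{document}
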